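\documentclass[11pt,letterpaper]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{The classification of hyperovals up to degree $\frac12\sqrt q$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyperovals in $\P^2(\F_q)$ are described by o-polynomials of $\F_q$. Caullery and Schmidt classified the o-polynomials of degree less than $\frac12q^{1/4}$. We classify those of degree at most $\frac12q^{1/2}$. They give the translation hyperovals, the Segre hyperoval, and one of the hyperovals of Glynn. It follows that the conclusion of Caullery and Schmidt holds for all degrees less than $\frac13(\sqrt{2q}+2)$, and that this bound is best possible for infinitely many $q$. We also show that every o-polynomial whose degree is a power of two is a monomial.
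\end{abstract}

\maketitle

\section{Introduction and results}

A \emph{hyperoval} in $\P^2(\F_q)$ is a set of $q+2$ points that meets every line in at most two points. Such sets exist precisely when $q$ is even, and they meet every line in either $0$ or $2$ points. For odd $q$, the largest sets without three collinear points are the conics, by a theorem of Segre~\cite{Seg1955}. No comparable description of hyperovals is known, and they have been classified only for $q\le 64$ (see~\cite{Van2019} and the survey~\cite{BalLav2019}).

From now on let $q=2^h$. In suitable coordinates, every hyperoval arises from a polynomial of the following kind.

\begin{definition}
A polynomial $f\in\F_q[x]$ of degree less than $q$ is an \emph{o-polynomial} of $\F_q$ if $f(0)=0$, $f(1)=1$, and
\[
\{(f(c),c,1):c\in\F_q\}\cup\{(1,0,0),(0,1,0)\}
\]
is a hyperoval. The o-polynomials \emph{equivalent} to $f$ are
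\[
\frac{f(x+c)+f(c)}{f(1+c)+f(c)}\qquad(c\in\F_q).
\]
\end{definition}

The classical examples are $x^{2^k}$ with $k$ coprime to $h$, and $x^6$ for odd $h$. For odd $h$ and $\sigma=\sqrt{2q}$, Glynn~\cite{Gly1983} showed that $x^{3\sigma+4}$ is an o-polynomial. If $h\equiv3\pmod 4$, then $d=(\sigma+2)/3$ is an integer and $(3\sigma+3)d\equiv3\sigma+4\pmod{q-1}$. Rescaling the point $(c^{3\sigma+4},c,1)$ to have first coordinate $1$ then shows the standard fact that $x^d$ is an o-polynomial. It describes the same hyperoval with the coordinates permuted.

Hernando and McGuire~\cite{HerMcG2012} proved that $x^6$ and $x^{2^k}$ are the only monomials that are o-polynomials of infinitely many fields, and Zieve~\cite{Zie2015} found a second proof. Caullery and Schmidt~\cite{CauSch2015} showed that every o-polynomial of degree less than $\frac12q^{1/4}$ is equivalent to one of these monomials. The exponent $1/4$ comes from their use of a Lang--Weil estimate, and we know of no published improvement. Our main result doubles the exponent.

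\begin{theorem}
\label{thm:main}
Every o-polynomial of $\F_q$ of degree at most $\frac12q^{1/2}$ is equivalent to $x^6$, to $x^{2^k}$ for a positive integer $k$, or to $x^{(\sqrt{2q}+2)/3}$ with $h\equiv3\pmod4$.
\end{theorem}

For odd $h$, the proof covers all degrees up to $\sqrt{q/2}$. Our second result needs no bound on the degree. It generalises the theorem of Payne~\cite{Pay1971}, which assumes that the degree of \emph{every} term is a power of two.

\begin{theorem}
\label{thm:power}
The only polynomial of degree $2^k$ that can be an o-polynomial is $x^{2^k}$.
\end{theorem}

We obtain the optimal form of the theorem of Caullery and Schmidt, together with its extremal case.

\begin{corollary}
\label{cor:sharp}
Let $q>2$ and let $f$ be an o-polynomial of $\F_q$ that is equivalent neither to $x^6$ nor to any $x^{2^k}$. Then
\[
\deg f\ge\tfrac13\big(\sqrt{2q}+2\big).
\]
Equality holds if and only if $h\equiv3\pmod 4$, $h\ge11$, and $f$ is equivalent to $x^{(\sqrt{2q}+2)/3}$.
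\end{corollary}

Indeed, for $h\ge9$ every integer not exceeding this bound is at most $\frac12q^{1/2}$. For $h\le8$ the degrees concerned are at most $8$, and so are covered by Theorem~\ref{thm:power} and Lemma~\ref{lem:standard} below. We do not claim that the bound is optimal for $h\not\equiv3\pmod4$.

We use no estimates for numbers of rational points. Our starting point is Glynn's criterion~\cite{Gly1989}, which says that certain coefficients of powers of an o-polynomial vanish. For earlier restrictions on the form of o-polynomials, see~\cite{OKePen1991} and~\cite{CheSto1998}. We compute these coefficients one binary digit at a time with Cartier operators, as in the theory of automatic sequences~\cite{Chr1979}. We then steer the computation towards a nonzero coefficient, using little more than the degree of~$f$.

\section{Proof of Theorem~\ref{thm:power}}

We need two standard facts.

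\begin{lemma}[{\cite[Corollary 8.23 and Theorem 8.31]{Hir1998}}]
\label{lem:standard}
For $q>2$, all terms of an o-polynomial of $\F_q$ have even degree. All o-polynomials of degree $6$ are equivalent to $x^6$.
\end{lemma}

Let $f$ be an o-polynomial of $\F_q$, where $q>2$. Then $f$ is a scalar multiple of $g^u$, where $u=2^s\ge2$ and $g\in\F_q[x]$ is monic with derivative $g'\ne0$. Let $e$ be the degree of $g$. If $e=1$, then $f=x^u$, so we assume from now on that $e\ge2$. Define $\kappa$, $R$, $\delta$, $k$, and $L$ by
\[
R=2^\kappa\le e<2R,\qquad \delta=e-R,\qquad k=s+\kappa,\qquad L=h-k.
\]
Thus $2^k\le\deg f<2^{k+1}$ and $L\ge1$.

All digits are binary, and digit $t$ of an integer is the coefficient of $2^t$. We write $m\preceq n$ if every digit of $m$ is at most the corresponding digit of $n$. The following is the part of Glynn's criterion~\cite{Gly1989} that we need.

\begin{lemma}
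\label{lem:Glynn}
Let $1\le a\le q-1$ and $0\le ej<a+q-1$. Suppose that the digits of $j$ and $a$ satisfy $j_t\le a_{t-s}$ for all $t$, with indices taken modulo $h$. Then the coefficient of $x^a$ in $g^j$ is zero.
\end{lemma}
\begin{proof}
We may assume that $j>0$, and we have $j<q-1$. Let $i$ be the integer with digits $1-a_{t-s}$ for $0\le t<h$. Then $i+j\le q-1$ and $\binom{i+j}{i}$ is odd. For each $c\in\F_q^*$, the polynomial $f(x)+cx$ takes every value an even number of times on $\F_q$. Hence $\sum_{x\in\F_q}(f(x)+Tx)^{i+j}$ is a scalar multiple of $T^{q-1}+1$, and its coefficient of $T^i$ vanishes. So $\sum_xx^if(x)^j=0$. Taking $u$-th roots gives $\sum_xx^{q-1-a}g(x)^j=0$. Since $ej<a+q-1$, this sum is the coefficient in question.
\end{proof}

For $P\in\F_q[x]$, define $\Lambda_0P$ and $\Lambda_1P$ by $P=(\Lambda_0P)^2+x(\Lambda_1P)^2$. We have $(\Lambda_1P)^2=P'$, and therefore
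\begin{equation}
g'P=(\Lambda_1(gP))^2+g\,(\Lambda_1P)^2.   \label{eqn:Cartier}
\end{equation}

\begin{definition}
A \emph{run} of length $T$ consists of digits $a_{-s},\dots,a_{T-1}$ and $j_0,\dots,j_{T-1}$ such that $j_t\le a_{t-s}$ for all $t$ and the polynomials
\[
P_0=1,\qquad P_{t+1}=\Lambda_{a_t}(g^{j_t}P_t)
\]
are nonzero. Its \emph{degree} and its \emph{register} at time $t$ are
\[
\mu_t=\deg P_t\quad\text{and}\quad m_t=\sum_{r=0}^{s-1}a_{t-s+r}2^r.
\]
We require that $m_0\ne0$ and say that the run \emph{starts at} $m_0$. It is \emph{full} at time $t$ if $m_t=u-1$. The step from $t$ to $t+1$ is \emph{leading} if $a_t\equiv\mu_t+ej_t\pmod2$.
\end{definition}

We always have $0\le\mu_t<e$, and a leading step gives $\mu_{t+1}=\floor{(\mu_t+ej_t)/2}$. We shall use two ways of extending a run of length $t$.

First, by~\eqref{eqn:Cartier}, one of $\Lambda_1P_t$ and $\Lambda_1(gP_t)$ is nonzero. So \emph{a run that is full at time $t$ can be extended so that it stays full for as long as we wish.} In particular, for every $t\ge0$, some run starting at $u-1$ is full at time $t$.

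Second, let $0\le J<2^r$ and $M=\mu_t+eJ$, and suppose that $J\preceq m_t+uM$ (which holds if $J\preceq m_t$). Then we can append $r$ leading steps whose digits $j$ are those of $J$ and whose digits $a$ are the lowest $r$ digits of $M$. We call this a \emph{jump} of length $r$ with \emph{multiplier} $J$. It ends with degree $\floor{M/2^r}$. If $r\ge s$, then the final register consists of the digits $r-s,\dots,r-1$ of $M$.

\begin{lemma}
\label{lem:closed}
There is no run of length $h$ with $\mu_h=0$ and $m_0\preceq m_h$ whose last $k$ steps are leading.
\end{lemma}
\begin{proof}
Given such a run, put $a=\sum_{t=0}^{h-1}a_t2^t$ and $j=\sum_{t=0}^{h-1}j_t2^t$. These satisfy the digit condition of Lemma~\ref{lem:Glynn}, and $a\ge1$. Since $\Lambda_i(F^2P)=F\Lambda_iP$, we have $P_h=\Lambda_{a_{h-1}}\cdots\Lambda_{a_0}(g^j)$. Hence the coefficient of $x^a$ in $g^j$ is $P_h^q\ne0$.

Define $\theta_0=0$ and $\theta_{t+1}=(\theta_t+ej_t-a_t)/2$. Then $\theta_t<e$, and each leading step halves $\theta_t-\mu_t$. Since $e<2^k$, we get
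\[
(ej-a)/q=\theta_h<e/2^k\le1-1/q.
\]
This contradicts Lemma~\ref{lem:Glynn}.
\end{proof}

Appending a jump of length $k$ to a run of length $L$ gives the following.

\begin{lemma}
\label{lem:end}
For a run of length $L$, there is no integer $M$ with $0\le M<uR$ such that
\[
M\equiv\mu_L\pmod e,\qquad \floor{M/e}\preceq m_L,\qquad m_0\preceq\floor{M/R}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
The case $q=2$ is trivial. Otherwise we have to exclude $e=R\ge2$. Take a run that is full at time $L$. The interval $[(u-1)R,uR)$ contains an integer congruent to $\mu_L$ modulo $e$, contradicting Lemma~\ref{lem:end}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We keep the notation of the previous section. By Theorem~\ref{thm:power}, we may assume that $0<\delta<e/2$. The bound on the degree of $f$ will be used only in the form
\[
h=2k+\ell,\quad\text{that is,}\quad L=k+\ell,\quad\text{where $\ell\ge3$}.
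\]
After five lemmas, we shall show that $e$ is odd, then that $u=2$, and finally that $f$ is one of the polynomials in the theorem.

Intervals consist of integers. When we say that degrees lie in an interval or avoid it, the interval is read modulo $e$. The residues not represented in $[mR,(m+1)R)$ form the interval
\[
B_m=[(m+1)R,(m+1)R+\delta).
\]
Write
\[
u\delta=Ze+\varphi\quad\text{with $0\le\varphi<e$},\qquad\text{and}\qquad\lambda=u-1-Z.
\]
Then $Z<u/2$ and $\lambda e=uR-e+\varphi$, and $B_{u-1}$ is congruent to
\[
B=[-\varphi,\delta-\varphi).
\]
For $M\in[(u-1)R,uR)$ we have $\floor{M/e}\in\{\lambda-1,\lambda\}$, and only $\lambda$ occurs if $\varphi<\delta$.

\begin{lemma}
\label{lem:meet}
Suppose that a run starts at $y\preceq u-1-2^p$ and is full at some time $t\le L$. Then $2^p\delta$ is not congruent modulo $e$ to an element of $[\delta,R]$. In particular, $2^p\delta>R$ and $p\ge1$.
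\end{lemma}
\begin{proof}
Keep the run full until time $L$. By Lemma~\ref{lem:end}, $\mu_L$ lies in $B$ and in $B_{u-1-2^p}$, which is congruent to $B+2^p\delta$.
\end{proof}

The next lemma shows that allowing zeros in the final register spreads out the possible final degrees. Consider a run of length $L-i$ that ends full, where $0\le i\le s$, and a multiple $X$ of $2^{s-i}$ with $0\le X<u$ and digits $X_r$. For $0\le n\le i$, consider all extensions to time $L-n$ in which $a_{L-s+r}=0$ only if $X_r=1$. Let $S_n$ be the set of their final degrees modulo $e$. In these extensions the digits $j_t$ are unrestricted, and those of length $L$ satisfy $m_L\succeq u-1-X$.

\begin{lemma}
\label{lem:spread}
Let $0\le n<i$ and $z=X_{s-1-n}$.
\begin{enumerate}
\item[(i)] If $z=1$ and $S_n$ avoids $[\alpha,\beta)$, then $S_{n+1}$ avoids $[2\alpha,2\beta)$.
\item[(ii)] If $z=0$ and $S_n$ lies in an interval of size at most $e/2$, then $S_{n+1}\subseteq2S_n-\deg g'$.
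\item[(iii)] If $S_n$ lies in an interval of size $w$, then $S_{n+1}$ lies in an interval of size $2w-ez$.
\end{enumerate}
Consequently, if $S_0$ lies in an interval of size $w$, then $w>eX/u$.
\end{lemma}
\begin{proof}
Let $P$ be a polynomial reached at time $L-n-1$, and let $\mu$ be its degree. If $z=1$, then the two leading steps show that $S_n$ contains $\floor{\mu/2}$ and $\floor{(\mu+e)/2}$, which proves (i).

If $z=0$, then the degree of each nonzero polynomial among $\Lambda_1P$ and $\Lambda_1(gP)$ is in $S_n$. In the situation of (ii), these degrees do not differ by $e/2$. So the leading terms on the right-hand side of~\eqref{eqn:Cartier} do not cancel, and $\mu+\deg g'\in2S_n$.

Part (iii) is trivial when $2w-ez\ge e$, and otherwise follows from (i) and (ii). The last statement follows from (iii), since $S_i$ is nonempty.
\end{proof}

We now show that a run can gain digits in its register only under strong restrictions.

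\begin{lemma}
\label{lem:gain}
Suppose that a run starts at $y$, where $2^p\le u-1-y<2^{p+1}$, and is full at some time $t\le L-(s-p)-1$. Put $N=u/2^p$. Then $p\ge1$ and $y=u-1-2^p$. Moreover, $W=\floor{Z/2^p}$ satisfies $1\le W\le N-2$, and
\[
\psi=2^p\big(We-(N-1)\delta\big)
\]
satisfies $0<\psi<R$. With $J=N-1-W$, every extension of the run to time $L$ has the following properties.
\begin{enumerate}
\item[(a)] If $m_L\succeq2^pJ$, then $\mu_L\ge\psi$.
\item[(b)] If $m_L\succeq2^pJ-1$, then $\mu_L<\psi+\delta$.
\item[(c)] If $m_L\succeq2^pJ+2^p-1$, then $\mu_L$ lies in $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{lem:meet} gives $p\ge1$ and $2^p\delta>R$. Let $m$ satisfy $y\preceq m\le u-1-2^p$. We first show that the open interval $(mR,(m+1)R)$ contains a multiple of $2^pe$.

Suppose not, and put $K=\floor{((m+1)R-1)/e}$. For $M\in[mR,(m+1)R)$, the quotient $\floor{M/e}$ is $K$ or $K-1$, and the latter occurs only if $2^p\nmid K$. In both cases $\floor{M/e}\preceq u-1-X$, where $u-1-X$ is obtained from $K$ by setting its lowest $p-1$ digits to $1$. Apply Lemma~\ref{lem:spread} with this $X$ and $i=s-p+1$. By Lemma~\ref{lem:end}, $S_0$ lies in $B_m$, so that $u\delta>eX$. However,
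\[
e(u-X)\le eK+2^{p-1}e<(u-2^p)R+2^pR=uR,
\]
a contradiction.

Suppose that $u-1-y$ has a nonzero digit $r<p$. Then we can take both $m=u-1-2^p$ and $m=u-1-2^p-2^r$. This gives two multiples of $2^pe$ at distance less than $(2^r+1)R<2^pe$, which is impossible. Hence $y=u-1-2^p$.

Now define $J$, $W$, and $\psi$ by
\[
yR<2^pJe<(y+1)R,\qquad W=N-1-J,\qquad \psi=(y+1)R-2^pJe.
\]
Then $0<\psi<R$ and the stated formula for $\psi$ holds, so that $1\le W\le N-2$. It can be written as
\begin{equation}
u\delta=2^pWe+(2^p\delta-\psi).   \label{eqn:udelta}
\end{equation}
Since $0<2^p\delta-\psi<2^pe$, we have $W=\floor{Z/2^p}$ and $J=\floor{\lambda/2^p}$.

Parts (a) and (b) follow from Lemma~\ref{lem:end} with $M=\mu_L+2^pJe$ and $M=\mu_L+(2^pJ-1)e$. For (c), note that $2^pJ\le\floor{M/e}\le\lambda$ for all $M\in[(u-1)R,uR)$.
\end{proof}

\begin{lemma}
\label{lem:lambda}
If $2^p\le Z<2^{p+1}$, then no run starting at $\lambda$ is full at a time $t\le L-(s-p)-1$.
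\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:gain} gives $Z=2^p$, $W=1$, and $N\ge4$. We have $(N-1)\delta<e$ since $\psi>0$, and $(2^p+1)\delta>e$ by Lemma~\ref{lem:meet}. Hence $2^p\ge N$. From $u\delta=2^pe+\varphi$ and~\eqref{eqn:udelta} we get
\[
\psi=2^p\delta-\varphi=(2^p/N)\,e-\varphi+\varphi/N.
\]
Since $\psi<R$, it follows that $2^p=N$ and $\varphi>\delta$. Apply Lemma~\ref{lem:spread} with $X=2^p$. By (a) and (c), $S_0$ lies in $[\psi,e-\varphi+\delta)$, so that $\delta-\varphi/N>e/N$. This contradicts $\delta=e/N+\varphi/u$.
\end{proof}

Call $e$ \emph{sparse} if any two of its nonzero digits are at least $s$ positions apart. In this case $(u-1)e<uR$, so that $Z=0$ and $\varphi=u\delta$.

\begin{lemma}
\label{lem:dense}
Suppose that $e$ is not sparse. Then some run satisfies the hypothesis of Lemma~\ref{lem:gain} and is full at time $L-s$. Moreover, $Z\ge1$ and $e\not\equiv7\pmod8$.
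\end{lemma}
\begin{proof}
Let $c$ be the lowest position of a nonzero digit of $e$ that has another nonzero digit fewer than $s$ positions above it. Write $e=2^ce_1+e_0$ with $0\le e_0<2^c$. Then $(u-1)e_0<2^c$, and $e_1$ is odd with $e_1\not\equiv1\pmod u$. Let $w\in[3,u-1]$ be the inverse of $e_1$ modulo $u$, and put $y=u-w$. The digits $c,\dots,c+s-1$ of $ye$ are all $1$. So the run that starts at $y$ and makes a jump with multiplier $y$ is full at time $c+s$.

Let $2^p\le w-1<2^{p+1}$. From $u<we_1<2^{p+1}2^{\kappa-c+1}$ we get
\[
c+s\le k+1-(s-p)\le L-(s-p)-1.
\]
Hence Lemma~\ref{lem:gain} applies, and gives $w=2^p+1$, $Z\ge1$, and $u\ge8$. If $e$ is odd, then modulo $u$ we have $e\equiv1$ (when $c>0$) or $(2^p+1)e\equiv1$ (when $c=0$). So $e\not\equiv7\pmod8$.

It remains to show that $c+s\le L-s$. Suppose not. Then $e_1<2^{\kappa-c+1}\le u/8$, so that $we_1=1+uz$ with $1\le z<w/8$. In particular, $p\ge3$. Modulo $w$, the residue $z\equiv-u^{-1}$ lies in the group generated by $2$, which consists of the numbers $2^r$ and $w-2^r$ for $0\le r<p$. Hence $z=2^r$. Then $e_1=(2^{s+r}+1)/(2^p+1)$ and $\kappa-c=s+r-p-1$. Therefore
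\[
(2^p+1)e=2^{p+1}R+\rho,\quad\text{where}\quad0<\rho=2^c+we_0<2^{c+1},
\]
which gives $2^p\delta\equiv(e+\rho)/2\pmod e$. Since $e_1>1$ and $e_1\equiv1\pmod{2^p}$, we have $e<2R-2^c(2^p-2)$. Thus $\delta<(e+\rho)/2<R$, contradicting Lemma~\ref{lem:meet}.
\end{proof}

\begin{proposition}
\label{pro:phi}
We have $\varphi\ge\delta$.
\end{proposition}
\begin{proof}
Suppose that $\varphi<\delta$. Then $e$ is not sparse. Take the run from Lemma~\ref{lem:dense}, use the notation of Lemma~\ref{lem:gain}, and apply Lemma~\ref{lem:spread} with $i=s$. For $X=Z$ we have $m_L\succeq\lambda\succeq2^pJ$. By Lemma~\ref{lem:end} and (a), the set $S_0$ then lies in $B$ and avoids $[0,\psi)$. Put $D=\varphi+\psi$.

First suppose that $D\ge\delta$. Then $S_0$ lies in $[-\varphi,0)$, so that $\varphi>eZ/u=\delta-\varphi/u$. Hence $0<\delta-\varphi<R/u$, and the digits $\kappa-s,\dots,\kappa-1$ of
\[
\lambda e=(u-1)R-(\delta-\varphi)
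\]
are all $1$. So a run starting at $\lambda$ is full at time $\kappa\le L-s-1$, contradicting Lemma~\ref{lem:lambda}.

Now suppose that $D<\delta$. We obtain two inequalities from other choices of $X$. Let $T$ be the largest power of two dividing $W+1$. For $X=2^p(W+1-T)$, all of (a), (b), and (c) apply. They confine $S_0$ to $[\psi,\delta-\varphi)$, so that $\delta-D>e(W+1-T)/N$. Since $N\delta<(W+1)e$, this gives
\begin{equation}
ND<Te.   \label{eqn:ND}
\end{equation}
For $X=2^p(W+1)$, property (b) gives $\psi+\delta>e(W+1)/N$, and therefore
\begin{equation}
N\psi>(W+1)e-N\delta=R+\psi/2^p>\varphi.   \label{eqn:Npsi}
\end{equation}

We return to $X=Z$. Let $\delta_n$ be the remainder of $2^n\delta$ modulo $e$. Then $\delta_{n+1}=2\delta_n-eX_{s-1-n}$ and $\delta_s=\varphi$. We show that for each $n\le s-p$ there is an integer $x_n$ such that
\[
\text{$S_n$ lies in $[x_n,x_n+\delta_n)$ and avoids $[x_n+2^n\varphi,\,x_n+2^nD)$.}
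\]
For $n=0$ take $x_0=-\varphi$. Let $n<s-p$. If $X_{s-1-n}=1$, then we can take $x_{n+1}=2x_n$ by Lemma~\ref{lem:spread}~(i). Otherwise $2\delta_n<e$ and digit $s-p-1-n$ of $W$ is zero. Since $T-1\preceq W$, we then have $2^{n+1}\le N/T$, and so $2^{n+1}D<e$ by~\eqref{eqn:ND}. Hence we can take $x_{n+1}=2x_n-\deg g'$ by Lemma~\ref{lem:spread}~(ii).

By~\eqref{eqn:udelta} we have $D\equiv2^p\delta$, and so $ND\equiv\varphi\pmod e$. Thus, with $x=x_{s-p}$, the set $S_{s-p}$ avoids $[x+\varphi-N\psi,x+\varphi)$. By~\eqref{eqn:Npsi}, it lies in an interval of size $\delta_{s-p}-\varphi$. Now $p$ applications of Lemma~\ref{lem:spread}~(iii) place $S_s$ in an interval of size $\delta_s-2^p\varphi\le0$, which is absurd.
\end{proof}

Put $\gamma=e-\varphi$. By Proposition~\ref{pro:phi},
\[
1\le\gamma\le R,\qquad\lambda e=uR-\gamma,\qquad B\equiv[\gamma,\gamma+\delta).
\]
Hence a jump of length $k$ with multiplier $\lambda$ leads from degree $0$ to degree $0$ and a full register. We call it the \emph{basic jump}.

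Suppose that $Z\ge1$, and apply the basic jump to a run starting at $\lambda$. Lemma~\ref{lem:meet} shows that $Z$ is even, and Lemma~\ref{lem:lambda} shows that $Z<2^{1-\ell}u$ and so $Z+1\le2^{1-\ell}u$. Therefore
\begin{equation}
Z=0,\quad\text{or}\quad\text{$Z$ is even and $\delta<2^{1-\ell}e$}.   \label{eqn:cases}
\end{equation}
In particular, $\lambda$ is odd, and $\delta<e/4$ if $s\ge2$. Since $\lambda-1\preceq\lambda$, Lemma~\ref{lem:end} shows that
\begin{equation}
\text{every run of length $L$ with $m_L\succeq\lambda$ satisfies $\gamma\le\mu_L<\gamma+\delta$.}   \label{eqn:trap}
\end{equation}

\begin{proposition}
\label{pro:odd}
The degree $e$ is odd.
\end{proposition}
\begin{proof}
Suppose that $2^\beta$ exactly divides $e$, where $\beta\ge1$. If a run is full with degree $\mu$, then we can choose $J<u$ such that the digits $\beta,\dots,\beta+s-1$ of $\mu+eJ$ are all $1$. The corresponding jump of length $\beta+s\le k$ ends full, with degree at most
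\begin{equation}
\frac{\mu+(u-1)e}{2^\beta u}<\frac e{2^\beta}.   \label{eqn:clean}
\end{equation}

\emph{Case 1: $\beta=1$.} Call two runs of the same length a \emph{pair} if their final degrees differ by $e/2$. The two leading steps from any run of length $t$ with $a_{t-s}=1$ give a pair, and both have $a_t=1$ if $\mu_t$ is odd. Since $e/2$ is odd, each pair contains a run of odd degree. By~\eqref{eqn:trap}, there is no pair of length $L$ with both registers $\succeq\lambda$.

If digit $r$ of $Z$ is nonzero, then we obtain such a pair by taking a run that is full at time $L-s+r$ and forming pairs from then on. So $Z=0$. If $\gamma\le R/2$, then a jump of length $k-1$ with multiplier $u-1$ from time $0$ ends full with degree $1$. Again we obtain such a pair.

Hence $(u-1)e=uR-\gamma<uR-R/2$. By~\eqref{eqn:clean}, the jump described there replaces $\mu-R/2$ by less than $(\mu-R/2)/(2u)$. Take $\lceil(\kappa+1)/(s+1)\rceil$ such jumps in succession, ending at time $L$. This is possible since their total length is at most $k+1$. We get $\mu_L\le R/2<\gamma$, contradicting~\eqref{eqn:trap}.

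\emph{Case 2: $\beta\ge2$.} By~\eqref{eqn:trap} and~\eqref{eqn:clean} we have $\gamma<e/4$. We shall construct a run that contradicts Lemma~\ref{lem:closed}.

Let $s\ge2$, so that $\gamma+\delta<e/2$. Take a run that is full at time $h-2k$, with degree $\mu$. If $\mu$ is not in $B$, then a jump of length $k$ leads to degree $0$ and a full register, and we finish with the basic jump. Otherwise there is $J<u$ such that $M=\mu+eJ$ lies in $[(u-1)R-\delta,(u-1)R)$. Since $\delta<R/2$ and $\lambda$ is odd,
\[
\floor{2M/R}=2u-3\succeq2\lambda-1.
\]
Put $J^*=J+2^{k-1}(2\lambda-1)$ and $M^*=\mu+eJ^*$. Since $e$ is even, $M^*\equiv M\pmod{2^k}$, and so $J^*$ is a valid multiplier. Moreover,
\[
\floor{M^*/2^k}=uR-\gamma-e/2\in[(u-1)R,uR).
\]
So the jump of length $2k$ with multiplier $J^*$ ends full with degree $0$.

Let $s=1$. Then $\gamma=e-2\delta$, and so $e>8R/5$. Take a run that is full at time $h-2k-1$, with degree $\mu$. If $\mu+e\ge2R$, make a jump of length $k+1$ with multiplier $1$, followed by the basic jump. Otherwise the digits $\kappa-1$ and $\kappa$ of $\mu+e$ are $1$, so that $1+3R$ is a valid multiplier. Since $4R^2<\mu+e(1+3R)<8R^2=2^{2k+1}$, the corresponding jump of length $2k+1$ ends full with degree $0$.
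\end{proof}

\begin{proposition}
\label{pro:u2}
We have $u=2$, $e\equiv3\pmod8$, and $3e>4R$.
\end{proposition}
\begin{proof}
Since $e$ is odd, whenever $a_{t-s}=1$ we can prescribe $a_t$ and choose $j_t$ so that the step is leading. With $n_t=\mu_t+1$, we then have
\begin{equation}
2n_{t+1}\equiv n_t+1-a_t\pmod e.   \label{eqn:halving}
\end{equation}
In particular, the run with all $a_t=1$ and all steps leading has $n_t=\nu_t$, where $\nu_t\in[1,e]$ is congruent to $2^{-t}$ modulo $e$.

Call $t\ge0$ \emph{good} if some run of length $k+t$, with all steps leading, starts at $u-1$ and ends full with degree $0$. Otherwise call $t$ \emph{bad}. The basic jump shows that $0$ is good. Such runs can be concatenated, so by Lemma~\ref{lem:closed}, one of $t$ and $\ell-t$ is bad for each $t\in[0,\ell]$. If $t$ is bad, then $\nu_t$ lies in
\[
I=(\gamma,\gamma+\delta].
\]
Furthermore,
\begin{equation}
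\text{if $t<t'$ are both bad, then $2^{t'}\delta>e$.}   \label{eqn:twobad}
\end{equation}
Indeed, $2^{t'}(\nu_t-\nu_{t'})-(2^{t'-t}-1)$ is an odd multiple of $e$ of absolute value less than $2^{t'}\delta$.

\emph{Case 1: $Z\ge1$.} If $\ell\ge4$, then two integers in $[1,\ell-1]$ are bad, which contradicts~\eqref{eqn:cases} and~\eqref{eqn:twobad}. So $\ell=3$. Then $3$ is bad, and so is $1$ or $2$. Hence $e/8<\delta<e/4$, so that $u\ge8$ and $u/8\le Z<u/4$. Put $y=u-1-u/8$, so that $y\succeq\lambda$.

Start at $\lambda$ and make the basic jump. For $i=1,2,3$, append three leading steps whose digits $a$ are those of $8-i$. At time $L$ the register is $u-1-(i-1)u/8$. By~\eqref{eqn:halving}, the value $n^{(i)}$ of $n_L$ satisfies $8n^{(i)}\equiv i\pmod e$. By~\eqref{eqn:trap}, both $n^{(1)}$ and $n^{(2)}$ lie in $I$. So $8(n^{(2)}-n^{(1)})-1=\pm e$, and Lemma~\ref{lem:dense} forces $e\equiv1\pmod8$. Therefore $n^{(i)}=e-i(e-1)/8$.

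By Lemma~\ref{lem:end}, $n^{(1)}-1$ lies in $B_y$. Hence we can write
\[
7uR/8=Je+\rho\quad\text{with}\quad n^{(1)}-\delta\le\rho<n^{(1)}.
\]
Here $u/2<21u/32-1<J<7u/8$. If $n^{(i)}\le\rho$, then $n^{(i)}-1+Je$ lies in $[yR,(y+1)R)$, and Lemma~\ref{lem:end} gives $J\not\preceq u-1-(i-1)u/8$. This applies to $i=3$ and shows that $J\ge3u/4$, whence $7\delta<e$. Now $J\preceq u-1-u/8$, and so $n^{(2)}>\rho$.

Thus both $\rho$ and $\gamma$ lie in $[n^{(1)}-\delta,n^{(2)})$. It follows that $|\gamma-\rho|<e/56$ and $e/2<\gamma<6e/7$. But $8\rho\equiv7uR\equiv7\gamma$, so that $\gamma\equiv8(\gamma-\rho)\pmod e$. This is a contradiction.

\emph{Case 2: $Z=0$.} Here $I=(e-u\delta,e-(u-1)\delta]$. By Lemma~\ref{lem:dense}, $e$ is sparse, and so $e\equiv1\pmod u$. We first show that
\begin{equation}
\nu_t>(e-1)/u\quad\text{for every bad $t$}.   \label{eqn:large}
\end{equation}
For $t\le s$ this holds since $\nu_t=e-(e-1)/2^t$. Suppose that it fails for some $t>s$, and take $a_{t-s}=0$ instead of $1$. Then $m_t=u-2$, and~\eqref{eqn:halving} gives $n_t=e+\nu_t-(e-1)/u>\gamma+\delta$. A jump of length $k$ with multiplier $u-2$ now shows that $t$ is good, a contradiction.

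Next suppose that $t$ and $t+1$ are both bad. Then $v=e-\nu_{t+1}$ and $v'=e-\nu_t$ lie in $[(u-1)\delta,u\delta)$. Since $v'<2v$ and $v'\equiv2v\pmod e$, we have $v'=2v-e$. Hence $e<(u+1)\delta$ and $2\nu_{t+1}=\nu_t<2\delta$. As $u\delta<e$, this contradicts~\eqref{eqn:large}.

So no two consecutive integers are bad. We find in turn that $\ell$, $1$, $\ell-2$, and $3$ are bad. By~\eqref{eqn:twobad} we have $8\delta>e>u\delta$, so that $u\le4$. Note that $\nu_1=(e+1)/2$ and that $\nu_3=(ce+1)/8$ for an odd integer $c$.

If $u=4$, then $\nu_1\in I$ gives $\delta<R/5$. Since $e$ is sparse, it follows that $\delta<R/6$, that is, $\delta<e/7$. Then $I\subseteq(3e/7,5e/8)$ cannot contain $\nu_3$. Hence $u=2$ and $I=(R-\delta,R]$. Now $\nu_1\in I$ gives $3e>4R$. By~\eqref{eqn:large} we have $e/2<\nu_3\le R<3e/4$. So $c=5$, and $e\equiv3\pmod8$.
\end{proof}

In view of Lemma~\ref{lem:standard}, the following result completes the proof of Theorem~\ref{thm:main}.

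\begin{proposition}
\label{pro:final}
Either $e=3$, or $h\equiv3\pmod4$ and $f$ is equivalent to $x^{(\sqrt{2q}+2)/3}$.
\end{proposition}
\begin{proof}
Write $G(x)=x^eg(1/x)=1+g_1x+g_2x^2+\cdots$. Since $e$ is odd, we can replace $f$ by an equivalent polynomial and assume that $g_1=0$.

Let $b\in[0,2^L)$ satisfy $eb\equiv-1\pmod{2^L}$, so that $b\equiv5\pmod8$. Given integers $v,\rho\in[0,2^{L-2})$, put $M=1+v-\rho$, let $j\in[0,2^L)$ be congruent to $Mb$ modulo $2^L$, and put $n=(M+ej)/2^L$. Call $(v,\rho)$ \emph{admissible} if digit $t+1$ of $j$ is zero whenever digit $t$ of $v$ is nonzero.

\begin{claim}
If $(v,\rho)$ is admissible and the coefficient of $x^\rho$ in $G^j$ is nonzero, then $e/2<n\le R$.
\end{claim}

To prove the claim, note that $0\le n\le e$ and $ej-\rho=2^Ln-1-v$. If the claim fails, put
\[
j^*=\begin{cases}
j&\text{if $n>R$},\\
j+2^L&\text{if $n\le R-\delta$},\\
j+2^{L-1}&\text{if $R-\delta<n<e/2$},
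\end{cases}
\]
and $a=ej^*-\rho$. In the last case $j<2^{L-1}$. In all cases $q/2=2^LR\le a<q$. Moreover, $a$ is congruent to $2^L-1-v$ modulo $2^{L-1}$, and in the first two cases also modulo $2^L$. Hence $j^*$ and $a$ satisfy the hypotheses of Lemma~\ref{lem:Glynn}. But the coefficient of $x^a$ in $g^{j^*}$ equals that of $x^\rho$ in $G^{j^*}$, and hence that of $x^\rho$ in $G^j$. This contradiction proves the claim.

We first take $\rho=0$ to determine $e$. We regard $j$ as a string of $L$ digits, where $L\ge5$. Since $R<3e/4$, the claim shows that $j$ begins with $10$ for every admissible $(v,0)$. If also $v<2^{L-4}$, then $j$ begins with $101$. For otherwise it begins with $100$, and then $(v+2^{L-3},0)$ is admissible and gives a string beginning with $001$. In particular, $b$ both begins and ends with $101$.

Call $\tau\in[0,L-2]$ a \emph{repeat} if the digits $\tau$ and $\tau+1$ of $b$ are equal. Every repeat $\tau$ lies in $[2,L-4]$, and $(2^\tau,0)$ is admissible because $b\equiv1\pmod4$.

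If $\tau\le L-5$, then both $b$ and $(1+2^\tau)b$, taken modulo $2^L$, begin with $101$. So $2^\tau b$ begins with $000$ or $111$, and therefore $L-2-\tau$ and $L-3-\tau$ are repeats. If $\tau=L-4$, then $b$ begins with $1011$. If moreover $b\equiv5\pmod{16}$, then $(1+2^\tau)b$ begins with $0000$, which is impossible. So $b\equiv13\pmod{16}$, and $2$ is a repeat.

Hence the set of repeats is invariant under $\tau\mapsto L-2-\tau$, and it contains $\tau+1$ whenever it contains $\tau\le L-5$. It is therefore empty or equal to $[2,L-4]$. If it is empty, then $3b\equiv-1\pmod{2^L}$, and so $e=3$. Otherwise $b=3\cdot2^{L-2}-3$, which gives $3e\equiv2^{L-2}+1\pmod{2^L}$. Since $4R<3e<6R<2^L$, we conclude that
\[
3e=4R+1\quad\text{and}\quad 2^L=16R.
\]
Thus $\kappa$ is odd, $h=2\kappa+5\equiv3\pmod4$, and $\deg f=(\sqrt{2q}+2)/3$.

It remains to show that $G=1$ in this case. We have $2^L\equiv-4$, and so $4n+M\equiv0\pmod e$. If $-e<M<0$ and $e/2<n\le R$, then $4n+M=2e$, so that $M$ is even. Hence the claim shows that
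\begin{equation}
\text{the coefficient of $x^\rho$ in $G^j$ vanishes}   \label{eqn:vanish}
\end{equation}
whenever $(v,\rho)$ is admissible, $M$ is odd, and $-e<M<0$.

Suppose that $G\ne1$, and let $r$ be the least positive integer with $g_r\ne0$. Then $2\le r<e$. For odd $j$, the coefficient of $x^r$ in $G^j$ is $g_r$. If $r$ is even, then $(0,r)$ contradicts~\eqref{eqn:vanish}. So $r$ is odd.

Let $2^t$ exactly divide $e-r$. The pair $(2^t-1,r)$ has $M=2^t-r\equiv-e$, and so $j\equiv1\pmod{2^{t+1}}$. It is therefore admissible, and~\eqref{eqn:vanish} forces $r<2^t\le e-r$. Hence $2r<e$ and $t\ge2$, so that $r\equiv3\pmod4$.

Finally, the pairs $(0,2r)$ and $(2,2r)$ have $j\equiv7$ and $j\equiv1\pmod8$, respectively, so both are admissible. The corresponding coefficients of $x^{2r}$ in $G^j$ are $g_{2r}+g_r^2$ and $g_{2r}$. Both vanish by~\eqref{eqn:vanish}, and so $g_r=0$. This contradiction shows that $g=x^e$.
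\end{proof}

\end{document}
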